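\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathcal{P}}
\def\C{\mathbb{C}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\title{An elementary proof of the four-point distortion theorem for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Dubinin's cross ratio inequality for polynomials whose critical values lie in the closed unit disk. The proof compares the distances from a point to the zeros of the polynomial with the corresponding distances for the Chebyshev polynomial. It uses no moduli of rings, symmetrization or variations, and it shows that the four points need not be collinear.
\end{abstract}

\section{Introduction}

A bound on the critical values of a polynomial restricts its growth, and in many such estimates the extremal is the Chebyshev polynomial. Write $\P_n$, $n\ge2$, for the set of complex polynomials $P(z)=c_0+\cdots+c_nz^n$, $c_n\ne0$, such that $|P(\zeta)|\le1$ whenever $P'(\zeta)=0$. Eremenko and Lempert \cite{EL} found the sharp bound for $|P'|$ on the set $\{|P|\le1\}$ in this class, confirming a conjecture of Erd\H{o}s. Dubinin \cite{Four} proved for $\P_n$ a distortion theorem for the cross ratio of four collinear points. His proof, the only one known to us, depends on the solution of a Teichm\"uller extremal problem for rings on many-sheeted Riemann surfaces, which is the subject of a separate paper \cite{Teich}. Related bounds for derivatives appear in \cite{Sib,Semr,Blaschke}; the last of these papers also describes the symmetrization method used in this circle of problems.

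In Section~2 we prove the four-point theorem by elementary means. The hypothesis on critical values enters only through the connectedness of a lemniscate. The rest is the mean value theorem and one summation by parts. About the Chebyshev polynomial, defined by $T_n(\cos\varphi)=\cos n\varphi$, we need only that
$$
T_n(x)=2^{n-1}\prod_{j=1}^n(x-\xi_j),\qquad \xi_j=\cos\frac{(2j-1)\pi}{2n},
$$
and that $|T_n|=1$ at the points $\cos(k\pi/n)\in(\xi_{k+1},\xi_k)$, $1\le k\le n-1$. In particular, $|T_n|$ is even and $T_n$ increases from $0$ to $+\infty$ on $[\xi_1,+\infty)$. In Section~3 we recover two known sharp estimates.

Two devices in the proof are borrowed. Replacing the zeros by their distances from a fixed point is the classical circular projection; as we recall, it is also a step in \cite{EL}. The summation by parts comes from the usual proof of the majorization inequality of Hardy, Littlewood, P\'olya and Karamata (see \cite{MOA}). The step we have not met elsewhere is that a failure of majorization would produce a circle which separates the zeros and on which $|P|>1$. No result of the works cited above is used in the proof.

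\section{The main result}

We keep the notation of \cite{Four}. The cross ratio is
$$
(a_1,a_2,a_3,a_4)=\frac{(a_3-a_1)(a_4-a_2)}{(a_3-a_2)(a_4-a_1)}.
$$
If one entry is infinite, the two factors containing it are omitted. A nonzero number divided by zero is $\infty$. For $P\in\P_n$ the continuous function $x_P$ is determined by
$$
T_n(x_P(z))=|P(z)|,\qquad x_P(z)\ge\xi_1=\cos\frac{\pi}{2n},
$$
and $x_P(\infty)=\infty$.

\begin{theorem}\label{th:main}
If $P\in\P_n$ and $z_1,z_2,z_3,z_4$ are distinct points of $\overline{\C}$, then
\begin{equation}\label{eq:main}
|(z_3,z_1,z_2,z_4)|\le|(x_P(z_3),-x_P(z_1),-x_P(z_2),x_P(z_4))|.
\end{equation}
The two sides coincide when $P=T_n$ and the points are real with $z_1<z_2<-\xi_1$ and $\xi_1<z_3<z_4$.
\end{theorem}

When the points follow one another along an oriented line, $(z_3,z_1,z_2,z_4)$ is negative, and the statement is exactly Theorem~1 of \cite{Four}. We prove two lemmas first. The first one is standard.

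\begin{lemma}\label{lm:circle}
If $P\in\P_n$ and $|P|>1$ on a circle $\gamma$, then the number of zeros of $P$ inside $\gamma$, counted with multiplicity, is $0$ or $n$.
\end{lemma}

\textbf{Proof.} Choose $R$ with $1<R<\min_\gamma|P|$. For $|w|>1$ the $n$ roots of $P(z)=w$ are simple, so they continue analytically along every path in this region. Since $P(z)\sim c_nz^n$ at infinity, one turn of $w$ around a large circle centered at $0$ permutes them in a single $n$-cycle. By homotopy the same holds for the circle $|w|=R$. Hence the lemniscate $|P|=R$ is one closed curve. It does not meet $\gamma$, so $P-R$ has $0$ or $n$ zeros inside $\gamma$. By Rouch\'e's theorem, so does $P$. $\square$

\begin{lemma}\label{lm:two}
Let $P\in\P_n$ and $\lambda=(2^{1-n}|c_n|)^{1/n}$. Then for all $a,b\in\C$
\begin{equation}\label{eq:two}
|x_P(a)-x_P(b)|\le\lambda|a-b|\le x_P(a)+x_P(b).
\end{equation}
\end{lemma}

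\textbf{Proof.} Passing to $P(z/\lambda)$, we may assume $\lambda=1$, that is, $|c_n|=2^{n-1}$. By continuity we may also assume $P(a)P(b)\ne0$ and $d:=|a-b|>0$. Put $x=x_P(a)>\xi_1$. Let $0<r_1\le\cdots\le r_n$ be the distances from $a$ to the zeros of $P$, and let $s_j=x-\xi_j$, so that $0<s_1<\cdots<s_n=x+\xi_1$. We shall compare the real polynomials
$$
Q(t):=2^{n-1}\prod_{j=1}^n(r_j-t)\qquad\mbox{and}\qquad T_n(x-t)=2^{n-1}\prod_{j=1}^n(s_j-t).
$$
The triangle inequality, applied to each linear factor of $P$, gives
\begin{equation}\label{eq:proj}
|Q(t)|\le|P(z)|\le Q(-t)\qquad\mbox{whenever }|z-a|=t.
\end{equation}
Set
$$
S_j=\sum_{i=1}^j\log\frac{r_i}{s_i}\quad(0\le j\le n),\qquad m=\min_{0\le j\le n}S_j.
$$
As $Q(0)=|P(a)|=T_n(x)$, we have $S_n=S_0=0$, and so $m\le0$.

Call a real number $t$ \emph{admissible} if $(r_j-t)(s_j-t)>0$ for every $j$. For such $t$ the function $\theta\mapsto\sum_j\log|s_j^{1-\theta}r_j^{\theta}-t|$ is smooth on $[0,1]$. The mean value theorem and summation by parts give
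\begin{equation}\label{eq:abel}
\begin{split}
\log\left|\frac{Q(t)}{T_n(x-t)}\right|&=\sum_{j=1}^n(S_j-S_{j-1})u_j\\
&=\sum_{j=1}^{n-1}(S_j-m)(u_j-u_{j+1})+m(u_1-u_n),
\end{split}
\end{equation}
where $u_j=\rho_j/(\rho_j-t)$ and $\rho_j=s_j^{1-\theta}r_j^{\theta}$ for some $\theta=\theta(t)\in(0,1)$. Observe that $0<\rho_1<\cdots<\rho_n$. The function $\rho/(\rho-t)$ of $\rho>0$ increases if $t<0$, and decreases on each side of $t$ if $t>0$. We use (\ref{eq:abel}) for three values of $t$.

\smallskip
i) \emph{We show that $m=0$.} Otherwise $m=S_k<0$ for some $k$ with $1\le k\le n-1$. Take $t=x-\cos(k\pi/n)$. From $S_k\le S_{k-1}$ and $S_k\le S_{k+1}$ we get
$$
r_k\le s_k<t<s_{k+1}\le r_{k+1}.
$$
Thus $t$ is positive and admissible, and $\rho_k<t<\rho_{k+1}$. It follows that $u_j>u_{j+1}$ for $j\ne k$ and that $u_1<0<u_n$. In the second line of (\ref{eq:abel}) the term with $j=k$ vanishes, the other terms of the sum are nonnegative, and $m(u_1-u_n)>0$. Therefore $|Q(t)|>|T_n(x-t)|=1$. By (\ref{eq:proj}), $|P|>1$ on the circle $|z-a|=t$. This circle encloses exactly $k$ zeros of $P$, contrary to Lemma~\ref{lm:circle}.

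\smallskip
ii) \emph{The left inequality.} The number $t=-d$ is admissible, and for it $u_1<\cdots<u_n$. Since $m=0$, the expression (\ref{eq:abel}) is nonpositive. With (\ref{eq:proj}) this gives
$$
T_n(x_P(b))=|P(b)|\le Q(-d)\le T_n(x+d).
$$
Hence $x_P(b)-x_P(a)\le d$, and the roles of $a$ and $b$ may be exchanged.

\smallskip
iii) \emph{The right inequality.} If $d\le s_n=x+\xi_1$, it holds because $x_P(b)\ge\xi_1$. Let $d>s_n$. From $S_{n-1}\ge0=S_n$ we get $r_n\le s_n$. So $t=d$ is admissible, all $\rho_j$ are less than $t$, and $u_1>\cdots>u_n$. Now (\ref{eq:abel}) is nonnegative, and (\ref{eq:proj}) gives
$$
T_n(x_P(b))=|P(b)|\ge|Q(d)|\ge|T_n(x-d)|=T_n(d-x).
$$
As $d-x>\xi_1$, we conclude that $x_P(b)\ge d-x_P(a)$. $\square$

\medskip
\textbf{Proof of Theorem~\ref{th:main}.} With $x_k=x_P(z_k)$, inequality (\ref{eq:main}) reads
$$
\frac{\lambda|z_2-z_3|\cdot\lambda|z_1-z_4|}{\lambda|z_1-z_2|\cdot\lambda|z_3-z_4|}\le\frac{(x_2+x_3)(x_1+x_4)}{|x_1-x_2|\,|x_3-x_4|}.
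$$
Apply the right inequality of (\ref{eq:two}) to each factor of the numerator and the left one to each factor of the denominator. If some $z_k$ is infinite, each numerator and each denominator loses the factor with index $k$, and the same argument applies. Finally, $x_{T_n}(z)=|z|$ for real $z$ with $|z|\ge\xi_1$. So in the stated equality case the two cross ratios have the same entries. $\square$

\medskip
\textbf{Remark~1.} Step i) says that $r_1\cdots r_k\ge s_1\cdots s_k$ for all $k$, with equality for $k=n$. In other words, $(\log r_j)$ is majorized by $(\log s_j)$. Steps ii) and iii) reprove Karamata's inequality for the convex function $\log(e^v+d)$ and the concave function $\log(d-e^v)$.

\textbf{Remark~2.} Both halves of (\ref{eq:two}) are, conversely, limiting cases of the theorem in \cite{Four}. Put $z_4=\infty$, let $z_3$ or $z_1$ tend to infinity along the line, and use $x_P(z)\sim\lambda|z|$. The collinear four-point inequality, its extension (\ref{eq:main}) and the two-point estimate (\ref{eq:two}) are therefore equivalent.

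\section{Corollaries}

The left half of (\ref{eq:two}) is the integrated form of the following inequality of Dubinin (see \cite[(1.1)]{Blaschke} and also \cite{Sib,Semr}), which thus receives an elementary proof as well.

\begin{corollary}\label{cr:der}
If $P(z)=c_0+\cdots+c_nz^n$ belongs to $\P_n$, then
$$
|P'(z)|\le(2^{1-n}|c_n|)^{1/n}\,T_n'(x_P(z)),\qquad z\in\C.
$$
\end{corollary}

\textbf{Proof.} Lemma~\ref{lm:two} gives $|P(z+h)|\le T_n(x_P(z)+\lambda|h|)$, with equality at $h=0$. Let $h\to0$ along a ray on which $|P(z+h)|=|P(z)|+|P'(z)||h|+o(|h|)$. $\square$

\medskip
If $c_n=1$ and $|P(z)|\le1$, then $T_n'(x_P(z))\le T_n'(1)=n^2$. We obtain the bound $|P'(z)|\le2^{1/n-1}n^2$ of Eremenko and Lempert \cite{EL}. The next statement is Corollary~4 of \cite{Four}.

\begin{corollary}
Every polynomial $P(z)=c_1z+\cdots+c_nz^n$ with $n\ge2$ and $c_1c_n\ne0$ satisfies
$$
\max_{P'(\zeta)=0}|P(\zeta)|\ge2\left(\frac1n\sin\frac{\pi}{2n}\right)^{\frac{n}{n-1}}\left|\frac{c_1^n}{c_n}\right|^{\frac1{n-1}}.
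$$
\end{corollary}

\textbf{Proof.} If $M$ exceeds the left side, then $P/M\in\P_n$. Corollary~\ref{cr:der} at $z=0$ gives
$$
\frac{|c_1|}{M}\le\left(\frac{2^{1-n}|c_n|}{M}\right)^{1/n}T_n'(\xi_1),\qquad\mbox{where}\quad T_n'(\xi_1)=\frac{n}{\sin(\pi/(2n))}.
$$
Solve for $M$ and let $M$ decrease to the maximum. $\square$

\end{document}
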